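# The Rieffel–Schwarz conjecture by Euclid's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li proved the conjecture of Rieffel and Schwarz that skew-symmetric matrices related by the partial action of $SO(n,n|\mathbb Z)$ give Morita equivalent noncommutative tori, at both the $C^*$-level and the smooth level. We give a short elementary proof. A division with nonzero remainder can be rounded up or down, and at most one of the two choices meets a pole of the action. Euclid's algorithm therefore reduces the theorem to the classical inversion of one $2\times2$ block. We also include a direct proof of that case.

## 1. Introduction

Let $\mathcal T_n$ be the space of real skew-symmetric $n\times n$ matrices, and put $e(s)=e^{2\pi is}$. For $\theta\in\mathcal T_n$, the noncommutative torus $A_\theta$ is the universal $C^*$-algebra generated by unitaries $U_1,\dots,U_n$ with $U_jU_l=e(\theta_{jl})U_lU_j$. Write $U^x=U_1^{x_1}\cdots U_n^{x_n}$ for $x\in\mathbb Z^n$. The smooth algebra $A_\theta^\infty$ consists of the series $\sum c_xU^x$ with rapidly decreasing coefficients.

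Let $J=\begin{pmatrix}0&I\\ I&0\end{pmatrix}$. The group $SO(n,n|\mathbb Z)$ consists of the integer matrices $g=\begin{pmatrix}A&B\\ C&D\end{pmatrix}$ of determinant $1$ with $g^tJg=J$, or equivalently $gJg^t=J$. It acts partially on $\mathcal T_n$ by
$$g\theta=(A\theta+B)(C\theta+D)^{-1},$$
which is *defined* when $C\theta+D$ is invertible.

**Theorem 1** (Li [3, Theorem 1.1]). *Let $n\ge2$, $\theta\in\mathcal T_n$ and $g\in SO(n,n|\mathbb Z)$. If $g\theta$ is defined, then $A_\theta$ and $A_{g\theta}$ are strongly Morita equivalent, and $A^\infty_\theta$ and $A^\infty_{g\theta}$ are completely Morita equivalent.*

Call the following elements of $SO(n,n|\mathbb Z)$ *elementary*.

- The *basis changes* $\rho(R)=\operatorname{diag}(R,(R^t)^{-1})$, for $R\in GL_n(\mathbb Z)$. They act by $\theta\mapsto R\theta R^t$.
- The *shifts* $\nu(N)=\begin{pmatrix}I&N\\0&I\end{pmatrix}$, for integral $N\in\mathcal T_n$. They act by $\theta\mapsto\theta+N$.
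- The *flip* $\sigma$, which exchanges coordinates $1,2$ of $\mathbb Z^{2n}$ with coordinates $n+1,n+2$, respectively.

The matrix $\theta'=\sigma\theta$ is defined exactly when $\tau=\theta_{12}\ne0$. Its entries are then, for $j,l\ge3$,
$$\theta'_{12}=-\frac1\tau,\qquad \theta'_{1j}=\frac{\theta_{2j}}\tau,\qquad \theta'_{2j}=-\frac{\theta_{1j}}\tau,\qquad \theta'_{jl}=\theta_{jl}+\frac{\theta_{2j}\theta_{1l}-\theta_{1j}\theta_{2l}}\tau. \tag{1}$$

### Previous work

The two-dimensional result goes back to Rieffel [5]. Rieffel and Schwarz [7] proved Morita equivalence for elementary $g$, and Schwarz [8] observed that these equivalences are complete. Using structure theorems of Hahn and O'Meara, Rieffel and Schwarz also showed that the elementary matrices generate the group. However, a word for $g$ may be undefined at an intermediate step even though $g\theta$ is defined. They therefore obtained Theorem 1 only for generic $\theta$, and conjectured it in general.

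We know of two proofs of the conjecture.

- Li [3] constructs a bimodule for each $g$. He puts $g$ and an associated rational alternating form into normal form, builds a Heisenberg module [6] over $\mathbb R^p\times\mathbb Z^q\times W$ with $W$ finite, computes a dual lattice, and recovers $g$ from the resulting data. This construction is still the one used in recent work [1].
- Tang and Weinstein [9] enlarge $\mathcal T_n$ to the space of Dirac structures, where the action is everywhere defined, and quantize these structures. Their proof needs the generation theorem. It also needs an analytic theorem that the quantization is independent of a transversal, up to Morita equivalence.

### What is new

We show that the undefined steps can always be avoided.

**Theorem 2.** *If $g\in SO(n,n|\mathbb Z)$ and $g\theta$ is defined, then $g=h_r\cdots h_1$ with elementary $h_i$ such that $h_1\theta,\ h_2(h_1\theta),\ \dots$ are all defined.*

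Euclidean reduction of integer matrices is classical. To our knowledge, the refinement that avoids poles is new, as is the resulting proof of Theorem 1. That proof is Section 2. It needs no normal form for alternating forms, no finite group $W$, no Dirac structures and no generation theorem. Beyond isomorphisms, the only bimodule it uses is that of the flip. The bimodule for $g$ is obtained as a tensor product, whereas Li's is in closed form.

Sections 3 and 4 reprove the classical facts that we use, so the paper does not depend on the results of [3] or [5]–[9].

## 2. The proof

If $h\theta$ is defined, then
$$h\begin{pmatrix}\theta\\ I\end{pmatrix}=\begin{pmatrix}h\theta\\ I\end{pmatrix}K\qquad\text{with }K\text{ invertible}. \tag{2}$$
In that case $(gh)\theta$ is defined if and only if $g(h\theta)$ is, and the two agree.

Call $(C,D,\theta)$ *admissible* if $C,D\in M_n(\mathbb Z)$, $\theta\in\mathcal T_n$, and
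$$CD^t+DC^t=0,\qquad \det(C\theta+D)\ne0 .$$
A *move* replaces $(C\ \ D)$ by $(C\ \ D)h^{-1}$ and $\theta$ by $h\theta$, where $h$ is elementary and $h\theta$ is defined. Moves preserve the first condition because it reads $(C\ \ D)J(C\ \ D)^t=0$. They preserve the second because, by (2), they replace $C\theta+D$ by $(C\theta+D)K^{-1}$. Explicitly:

- a basis change gives $(CR^{-1},\,DR^t,\,R\theta R^t)$;
- a shift gives $(C,\,D-CN,\,\theta+N)$;
- the flip, allowed when $\theta_{12}\neq0$, exchanges the first two columns of $C$ with those of $D$ and replaces $\theta$ by $\sigma\theta$.

**Lemma.** *Every admissible triple can be brought to one with $C=0$ by finitely many moves.*

*Proof.* We use induction on $n$. If $n=1$, then $\theta=0$, so $D\ne0$, and $2CD=0$ gives $C=0$.

Let $n\ge2$, and let $c,d$ denote the last rows of the current $C,D$. Admissibility gives
$$c\cdot d=0,\qquad c\theta+d\ne0 .$$

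*Step 1: we can make $c=0$.* Suppose $c\ne0$, and let $a>0$ be the greatest common divisor of its entries. After a basis change, $c=(a,0,\dots,0)$. Then $d_1=0$, so the first entry of $c\theta+d$ vanishes. Some other entry does not vanish, so after permuting the coordinates $2,\dots,n$ we have $a\theta_{12}+d_2\ne0$.

There is an integer $m$ with
$$|d_2-am|<a\qquad\text{and}\qquad\theta_{12}+m\ne0. \tag{3}$$
Indeed, if $a$ divides $d_2$, take $m=d_2/a$. Otherwise both integers adjacent to $d_2/a$ satisfy the first condition, and at most one of them violates the second.

Shift by the matrix $N$ with $N_{12}=-N_{21}=m$ and all other entries zero. This replaces $\theta_{12}$ by $\theta_{12}+m$ and $d_2$ by $d_2-am$. By (3) the flip is now allowed, and it turns $c$ into $(0,d_2-am,0,\dots,0)$. Either this row is zero or its greatest common divisor is smaller than $a$. Repeating, we reach $c=0$.

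*Step 2: induction.* Now $d\neq0$, and a basis change makes $d=(0,\dots,0,b)$ with $b\ne0$. The last column of the equation $CD^t+DC^t=0$ reads $Cd^t=0$, so the last column of $C$ vanishes. Writing a subscript $0$ for the upper left corner of size $n-1$, we have
$$C=\begin{pmatrix}C_0&0\\0&0\end{pmatrix},\qquad D=\begin{pmatrix}D_0&*\\0&b\end{pmatrix},\qquad C\theta+D=\begin{pmatrix}C_0\theta_0+D_0&*\\0&b\end{pmatrix}.$$
Thus $(C_0,D_0,\theta_0)$ is admissible. Each move of size $n-1$ extends to a move of size $n$, given by $R\oplus1$, $N\oplus0$ or $\sigma$. The extension preserves these block shapes and acts on the corners as the original move does; for the flip, see (1). By induction we can make $C_0=0$. ∎

*Proof of Theorem 2.* The lower blocks of $g$ form an admissible triple with $\theta$. Let $h_1,\dots,h_k$ be the moves given by the Lemma. Then
$$gh_1^{-1}\cdots h_k^{-1}=\begin{pmatrix}R&B'\\0&D'\end{pmatrix}\in SO(n,n|\mathbb Z).$$
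The defining equation of the group says that $D'R^t=I$ and that $N=B'R^t$ is skew-symmetric. Hence $g=\nu(N)\rho(R)h_k\cdots h_1$, and $\nu(N)$ and $\rho(R)$ are defined everywhere. ∎

Write $\theta'\sim\theta$ if there is a complete Morita equivalence $A^\infty_{\theta'}$–$A^\infty_\theta$-bimodule, as spelled out in Section 3. The following facts go back to [7, 8] and are proved below.

- **(F1)** The relation $\sim$ is transitive, and $\theta'\sim\theta$ implies that $A_{\theta'}$ and $A_\theta$ are strongly Morita equivalent.
- **(F2)** $R\theta R^t\sim\theta$ and $\theta+N\sim\theta$, for $R\in GL_n(\mathbb Z)$ and integral $N\in\mathcal T_n$.
- **(F3)** $\sigma\theta\sim\theta$ whenever $\theta_{12}\ne0$.

*Proof of Theorem 1.* Theorem 2 joins $\theta$ to $g\theta$ by defined elementary steps. Apply (F2) or (F3) to each step, and then (F1). ∎

**Example.** For $n=2$, identify $\theta$ with $\tau=\theta_{12}$, and let $\nu_m$ be the shift $\tau\mapsto\tau+m$. The element $g=\sigma\nu_{-2}\sigma$ acts by $\tau\mapsto\tau/(2\tau+1)$. It is defined at $\tau=0$, although this word is not. In Step 1 we have $a=2$ and $d_2=1$, and (3) selects $m=1$ instead of $m=0$. Indeed $g=\rho(-I)\nu_1\sigma\nu_2\sigma\nu_1$, and this word follows the path $0\mapsto1\mapsto-1\mapsto1\mapsto-1\mapsto0\mapsto0$.

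## 3. Complete Morita equivalence, (F1) and (F2)

Let $\mathcal A=A^\infty_\theta$ and $\mathcal B=A^\infty_{\theta'}$, with generators $U_j$ and $V_j$. For $X\in\mathbb R^n$, let $\delta_X$ be the derivation of $\mathcal A$ with $\delta_XU^x=2\pi i(X\cdot x)U^x$, and likewise for $\mathcal B$.

By $\theta'\sim\theta$ we mean that there is a $\mathcal B$–$\mathcal A$-bimodule $E$, with sesquilinear forms $\langle\,,\rangle_{\mathcal A}$ and $\langle\,,\rangle_{\mathcal B}$ valued in $\mathcal A$ and $\mathcal B$, satisfying the following conditions.

**(a)** Both forms satisfy $\langle\xi,\eta\rangle^*=\langle\eta,\xi\rangle$. For $a\in\mathcal A$ and $b\in\mathcal B$,
$$\langle b\xi,\eta a\rangle_{\mathcal A}=\langle\xi,b^*\eta\rangle_{\mathcal A}\,a,\qquad \langle b\xi,\eta a\rangle_{\mathcal B}=b\,\langle\xi a^*,\eta\rangle_{\mathcal B}.$$

**(b)** $\langle\xi,\eta\rangle_{\mathcal B}\,\zeta=\xi\,\langle\eta,\zeta\rangle_{\mathcal A}$.

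**(c)** There are finite families $(\xi_i)$ and $(\eta_i)$ with $\sum\langle\xi_i,\xi_i\rangle_{\mathcal A}=1$ and $\sum\langle\eta_i,\eta_i\rangle_{\mathcal B}=1$.

**(d)** There are $\phi\in GL_n(\mathbb R)$ and operators $\nabla_X$ on $E$, linear in $X$, such that all $[\nabla_X,\nabla_Y]$ are scalars and
$$\nabla_X(b\xi a)=(\delta_{\phi X}b)\xi a+b(\nabla_X\xi)a+b\xi(\delta_Xa).$$
They are Hermitian: $\langle\nabla_X\xi,\eta\rangle+\langle\xi,\nabla_X\eta\rangle$ equals $\delta_X\langle\xi,\eta\rangle$ for the $\mathcal A$-valued form, and $\delta_{\phi X}\langle\xi,\eta\rangle$ for the $\mathcal B$-valued form.

Condition (d) is Schwarz's requirement of a two-sided connection of constant curvature. The remaining parts of the usual definition ([8, §4], [3, §2]) follow from (a)–(c). We check them on one side, the other being symmetric.

By (b) and (c),
$$\xi=\sum\eta_i\langle\eta_i,\xi\rangle_{\mathcal A},\qquad\text{so}\qquad\langle\xi,\xi\rangle_{\mathcal A}=\sum\langle\eta_i,\xi\rangle_{\mathcal A}^*\langle\eta_i,\xi\rangle_{\mathcal A}.$$
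Thus $E_{\mathcal A}$ is finitely generated and projective, and the form is positive definite. It is full by (c). An endomorphism $T$ of $E_{\mathcal A}$ is multiplication by a unique element of $\mathcal B$, namely $\sum\langle T\eta_i,\eta_i\rangle_{\mathcal B}$. Finally, $\mathcal B$ is closed under holomorphic functional calculus, being the algebra of smooth vectors of a torus action. So for $\lambda>\|b\|^2$, the element $\lambda-b^*b$ has a self-adjoint square root in $\mathcal B$. This gives $\langle b\xi,b\xi\rangle_{\mathcal A}\le\|b\|^2\langle\xi,\xi\rangle_{\mathcal A}$.

*Proof of (F1).* We have just seen that $E$ is a pre-imprimitivity bimodule. Its completion is therefore an $A_{\theta'}$–$A_\theta$ imprimitivity bimodule [4, Proposition 3.12].

For transitivity, let $F$ be a $\mathcal C$–$\mathcal B$-bimodule satisfying (a)–(d), with data $\nabla',\phi'$. Following [8], equip the algebraic tensor product $F\otimes_{\mathcal B}E$ with
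$$\langle p\otimes\xi,q\otimes\eta\rangle_{\mathcal A}=\langle\xi,\langle p,q\rangle_{\mathcal B}\eta\rangle_{\mathcal A},\qquad \langle p\otimes\xi,q\otimes\eta\rangle_{\mathcal C}=\langle p\langle\xi,\eta\rangle_{\mathcal B},q\rangle_{\mathcal C},$$
$$\nabla''_X(p\otimes\xi)=\nabla'_{\phi X}p\otimes\xi+p\otimes\nabla_X\xi .$$
These are well defined by (a) and (d) for the factors. Substitution gives (a) and (d) for the product, with $\phi''=\phi'\phi$ and scalar curvature $[\nabla'_{\phi X},\nabla'_{\phi Y}]+[\nabla_X,\nabla_Y]$. On $p\otimes\xi$, $q\otimes\eta$, $r\otimes\zeta$, both sides of (b) equal $p\otimes\langle\xi,\eta\rangle_{\mathcal B}\langle q,r\rangle_{\mathcal B}\zeta$. For (c), take the tensor products of the given families. ∎

*Proof of (F2).* In both cases there is a $*$-isomorphism $\psi:\mathcal B\to\mathcal A$ with $\delta_X\psi=\psi\delta_{\phi X}$. For $\theta'=\theta+N$, take $\psi(V_j)=U_j$ and $\phi=I$. For $\theta'=R\theta R^t$, take $\psi(V_j)=U^{R^te_j}$ and $\phi=R$. This respects the relations because $U^xU^y=e(x\cdot\theta y)U^yU^x$. It is bijective because it sends $V^x$ to a unimodular multiple of $U^{R^tx}$.

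Now take $E=\mathcal A$, with $\mathcal B$ acting through $\psi$, with the forms $\xi^*\eta$ and $\psi^{-1}(\xi\eta^*)$, and with $\nabla=\delta$. ∎

## 4. The flip: proof of (F3)

We use the module of [7], which extends Connes's module $\mathcal S(\mathbb R)$ for $n=2$ [2]. The use of Poisson summation follows Rieffel [6].

Let $\tau=\theta_{12}\neq0$ and $\theta'=\sigma\theta$. Index the coordinates and standard basis vectors of $\mathbb R^{n-2}$ by $3,\dots,n$, and put
$$\alpha=(\theta_{1l})_{l\ge3},\qquad\beta=(\theta_{2l})_{l\ge3},\qquad\gamma_j=\tfrac12(\theta_{lj})_{l\ge3}.$$
Let $E$ be the Schwartz space of $M=\mathbb R\times\mathbb Z^{n-2}$, whose points we write as $z=(s,k)$. Let $(\,\cdot\mid\cdot\,)$ be the $L^2$ inner product, linear in the second variable.

**The actions.** For $u\in M$ and $w\in\mathbb R\times\mathbb R^{n-2}$, define the unitary operator
$$T(u,w)\xi(z)=e(w\cdot z)\,\xi(z-u).$$
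Two such operators satisfy $TT'=e(\omega(T,T'))\,T'T$, where $\omega(T,T')=w\cdot u'-w'\cdot u$. For $j\ge3$, set
$$\begin{aligned}
\hat U_1&=T\big((\tau,0),(0,-\alpha)\big), &\qquad \hat V_1&=T\big((0,0),(1/\tau,0)\big),\\
\hat U_2&=T\big((0,0),(1,-\beta)\big), & \hat V_2&=T\big((-1,0),(0,0)\big),\\
\hat U_j&=T\big((0,e_j),(0,\gamma_j)\big), & \hat V_j&=T\big((\beta_j,e_j),(-\alpha_j/\tau,-\gamma_j)\big).
\end{aligned}$$
Using (1), one reads off that for all $1\le j,l\le n$,
$$\omega(\hat U_j,\hat U_l)=-\theta_{jl},\qquad\omega(\hat V_j,\hat V_l)=\theta'_{jl},\qquad \omega(\hat U_j,\hat V_l)=\begin{cases}-1&j=l\le2,\\0&\text{otherwise.}\end{cases}$$
Hence $\xi U_j=\hat U_j\xi$ and $V_j\xi=\hat V_j\xi$ define commuting right and left actions. They extend continuously to $\mathcal A$ and $\mathcal B$, since the Schwartz seminorms of $T(u,w)\xi$ grow at most polynomially in $(u,w)$.

**The connection.** Define the skew-symmetric operators
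$$\nabla_X=X_2\,\partial_s+2\pi i\Big(X_1s/\tau+\sum_{j\ge3}X_jk_j\Big).$$
Then $[\nabla_X,\nabla_Y]=2\pi i(X_2Y_1-X_1Y_2)/\tau$ is a scalar. If $u_0,w_0$ denote the first coordinates of $u,w$, then
$$[\nabla_X,T(u,w)]=2\pi i\Big(X_1u_0/\tau+X_2w_0+\sum_{j\ge3}X_ju_j\Big)T(u,w).$$
Therefore $[\nabla_X,\hat U_j]=2\pi iX_j\hat U_j$ and $[\nabla_X,\hat V_j]=2\pi i(\phi X)_j\hat V_j$ for all $j$, where
$$\phi X=\Big(X_2/\tau,\ -X_1/\tau,\ \big(X_j+(\beta_jX_1-\alpha_jX_2)/\tau\big)_{j\ge3}\Big).$$
The map $\phi$ is invertible, and the Leibniz rule in (d) follows.

**The forms.** Put
$$\langle\xi,\eta\rangle_{\mathcal A}=\sum_{x\in\mathbb Z^n}(\xi U^x\mid\eta)\,U^x,\qquad\langle\xi,\eta\rangle_{\mathcal B}=\frac1{|\tau|}\sum_{x\in\mathbb Z^n}(V^x\eta\mid\xi)\,V^x .$$
Skew-symmetry of $\nabla_X$ and the Leibniz rule give
$$2\pi i(X\cdot x)(\xi U^x\mid\eta)=((\nabla_X\xi)U^x\mid\eta)+(\xi U^x\mid\nabla_X\eta),$$
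and the analogous identity for $V^x$, with $\phi X\cdot x$ in place of $X\cdot x$. Iterating these identities and applying the Cauchy–Schwarz inequality shows that the coefficients decrease rapidly. It also shows that the forms are continuous maps into $\mathcal A$ and $\mathcal B$. The same identities say that $\nabla$ is Hermitian, which completes (d).

The monomials form a group modulo unimodular scalars, and rescaling a monomial by such a scalar does not change its term in the sums above. Since the two actions are unitary and commute, (a) follows by reindexing.

**Condition (b).** Let $E_k\cong\mathcal S(\mathbb R)$ consist of the functions supported on $\mathbb R\times\{k\}$, and put
$$\Delta(\xi,\eta,\zeta)=\langle\xi,\eta\rangle_{\mathcal B}\zeta-\xi\langle\eta,\zeta\rangle_{\mathcal A}.$$
By continuity, it suffices to prove $\Delta=0$ when each argument lies in some $E_k$. For monomials $U,U'\in\mathcal A$ and $V\in\mathcal B$, condition (a) gives
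$$\Delta(V\xi U,\eta U,\zeta U')=V\,\Delta(\xi,\eta,\zeta)\,U'.$$
For $j\ge3$, both $U_j$ and $V_j$ map $E_k$ onto $E_{k+e_j}$. So we may assume that $\xi,\eta,\zeta\in E_0$.

Then only monomials in the first two generators contribute. They act on $E_0$ by
$$(\xi U_1^mU_2^l)(s)=e(ls)\,\xi(s-m\tau),\qquad(V_1^lV_2^p\zeta)(s)=e(ls/\tau)\,\zeta(s+p).$$
Hence
$$\begin{aligned}
(\xi\langle\eta,\zeta\rangle_{\mathcal A})(s)&=\sum_m\xi(s-m\tau)\sum_l\int\overline{\eta(r-m\tau)}\,\zeta(r)\,e\big(l(s-r)\big)\,dr,\\
(\langle\xi,\eta\rangle_{\mathcal B}\zeta)(s)&=\sum_p\zeta(s+p)\,\frac1{|\tau|}\sum_l\int\overline{\eta(r+p)}\,\xi(r)\,e\big(l(s-r)/\tau\big)\,dr.
\end{aligned}$$
By Poisson summation in $l$, both equal the absolutely convergent sum
$$\sum_{m,p}\xi(s-m\tau)\,\overline{\eta(s+p-m\tau)}\,\zeta(s+p).$$

**Condition (c).** Lift a fine smooth partition of unity by squares from $\mathbb R/\mathbb Z$ to $\mathbb R$. This gives finitely many $\xi_i\in C_c^\infty(\mathbb R)\subset E_0$, with supports of diameter less than $|\tau|$, such that $\sum_{i,p}|\xi_i(s+p)|^2=1$. The terms with $m\ne0$ in $\langle\xi_i,\xi_i\rangle_{\mathcal A}$ vanish, so
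$$\sum_i\langle\xi_i,\xi_i\rangle_{\mathcal A}=\sum_l\Big(\int_{\mathbb R}\sum_i|\xi_i(s)|^2e(-ls)\,ds\Big)U_2^l=\sum_l\Big(\int_0^1e(-ls)\,ds\Big)U_2^l=1.$$
Likewise, choose finitely many $\eta_i$ with supports of diameter less than $1$ and $\sum_{i,m}|\eta_i(s+m\tau)|^2=1$. Then
$$\sum_i\langle\eta_i,\eta_i\rangle_{\mathcal B}=\sum_l\Big(\frac1{|\tau|}\int_0^{|\tau|}e(-ls/\tau)\,ds\Big)V_1^l=1.$$
This proves (F3). ∎

## References

1. S. Chakraborty and P. K. Kundu, *Equivariant Morita equivalence for finite cyclic group actions on noncommutative tori*, arXiv:2610.38695 (2026).
2. A. Connes, *$C^*$-algèbres et géométrie différentielle*, C. R. Acad. Sci. Paris Sér. A–B **290** (1980), A599–A604.
3. H. Li, *Strong Morita equivalence of higher-dimensional noncommutative tori*, J. Reine Angew. Math. **576** (2004), 167–180; arXiv:math/0303123.
4. I. Raeburn and D. P. Williams, *Morita Equivalence and Continuous-Trace $C^*$-Algebras*, Math. Surveys Monogr. 60, Amer. Math. Soc., 1998.
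5. M. A. Rieffel, *$C^*$-algebras associated with irrational rotations*, Pacific J. Math. **93** (1981), 415–429.
6. M. A. Rieffel, *Projective modules over higher-dimensional non-commutative tori*, Canad. J. Math. **40** (1988), 257–338.
7. M. A. Rieffel and A. Schwarz, *Morita equivalence of multidimensional noncommutative tori*, Internat. J. Math. **10** (1999), 289–299; arXiv:math/9803057.
8. A. Schwarz, *Morita equivalence and duality*, Nuclear Phys. B **534** (1998), 720–738; arXiv:hep-th/9805034.
9. X. Tang and A. Weinstein, *Quantization and Morita equivalence for constant Dirac structures on tori*, Ann. Inst. Fourier **54** (2004), 1565–1580; arXiv:math/0305413.
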